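\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title[Complete cascades and Leray--Hopf non-uniqueness]{Complete cascades and Leray--Hopf non-uniqueness from smooth data in a dyadic Navier--Stokes model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that energy can pass to infinite wavenumber and come back in a single unforced viscous shell model, the mixed Desnyansky--Novikov--Obukhov model. For every energy-supercritical intermittency parameter $\alpha>2$ and suitable coefficients, an open set of smooth data leads to a blow-up at which nearly all of the energy is lost anomalously. An inverse cascade can then return any prescribed part of the loss. Each of these data therefore has a continuum of Leray--Hopf solutions. For $\alpha=5/2$ the model is an exact Galerkin projection of the 3D Navier--Stokes equations. For the projected equations we obtain non-uniqueness from smooth data, failure of the energy equality, and an energy-class solution emerging from rest. The last of these was conjectured by Cheskidov, Dai and Palasek for the full equations, where it remains open.
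\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the unforced Navier--Stokes equations on $\mathbb T^3$,
\begin{equation}\label{NSE}
\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0.
\end{equation}
Non-unique Leray--Hopf solutions have been constructed with a singular force \cite{ABC}, and announced without a force for singular data \cite{HWY,HQSZ}. For smooth data, uniqueness can only fail after a blow-up. Cheskidov, Dai and Palasek \cite[\S2.1]{CDP25} described one way in which this could happen: energy escapes to infinite wavenumber at the blow-up time, and part of it returns at once through an \emph{instantaneous blow-up}.

In \cite{CDP26} they studied the two cascades in two different dyadic models. They constructed a finite-energy inverse cascade for the Obukhov model, and conjectured that \eqref{NSE} likewise has a solution in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ with $u(t)\rightharpoonup0$ and $\|u(t)\|_{L^2}\to1$ as $t\to0+$. They also announced a finite-time blow-up for the mixed Desnyansky--Novikov--Obukhov (DN-O) model
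\begin{equation}\label{DNO}
X_k'=-\nu N_k^2X_k+N_{k-1}^\alpha X_{k-1}(X_k+\eta X_{k-1})-N_k^\alpha X_{k+1}(X_{k+1}+\eta X_k),\quad k\ge1,
\end{equation}
where $X_0=0$ and $N_k=\lambda^k$. The range $\alpha\le5/2$ corresponds to three dimensions, and the energy is supercritical when $\alpha>2$. In the announced blow-up a fixed fraction of the energy is left behind at every shell, so none of it reaches infinite wavenumber.

The purpose of this paper is to carry out the entire scenario, escape and return, in \eqref{DNO}.

Write $\|X\|_{H^r}^2=\sum_kN_k^{2r}X_k^2$, and call $X$ \emph{smooth} if it lies in every $H^r$. A \emph{weak solution} is an $X\in L^\infty_t\ell^2\cap L^2_tH^1$ whose components are $C^1$ and satisfy \eqref{DNO}. It is \emph{Leray--Hopf} if
\begin{equation}\label{EI}
\|X(t)\|_{\ell^2}^2+2\nu\int_{t_0}^t\|X\|_{H^1}^2\le\|X(t_0)\|_{\ell^2}^2\qquad\text{for all }t\ge t_0
\end{equation}
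holds for $t_0=0$ and for almost every $t_0>0$.

\subsection{Non-uniqueness after blow-up}

\begin{theorem}[Non-uniqueness from smooth data]\label{th:main}
Let $\alpha>2$ and let $\lambda$ be sufficiently large depending on $\alpha$. There is $\eta\in(0,1)$ with the following property. For every $\nu>0$ there is an open set $\mathcal U\subset H^{2\alpha}$, containing data supported on the first two shells, such that every smooth $X^0\in\mathcal U$ is the datum of a continuum of distinct global Leray--Hopf solutions of \eqref{DNO}.

More precisely, the smooth solution $X$ blows up at a time $T<\infty$, with
\[
\mathcal E:=\lim_{t\to T-}\|X(t)\|_{\ell^2}^2-\|X(T)\|_{\ell^2}^2>0.
\]
For every $E\in[0,\mathcal E]$ it has a Leray--Hopf continuation $X^E$ such that
\[
\lim_{t\to T+}\|X^E(t)\|_{\ell^2}^2=\|X(T)\|_{\ell^2}^2+E.
\]
\end{theorem}

Here $X(T)$ is the componentwise limit. Throughout the paper, $\lambda$ and $\eta$ are those of Theorem~\ref{th:main}. They satisfy $\log(1/\eta)=(\frac\pi2+o(1))\lambda^\alpha$.

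\begin{remark}
The range of $\alpha$ is sharp. If $\alpha\le2$, the trilinear form of \eqref{DNO} is bounded on $H^1\times H^1\times\ell^2$, in any order. As for two-dimensional flows, every weak solution then satisfies the energy equality and is determined by its datum.
\end{remark}

To our knowledge, Theorem~\ref{th:main} is the first example of Leray--Hopf non-uniqueness from smooth data, without a force, in a viscous dyadic model. The example of Filonov and Khodunov \cite{FK} uses a rough force. That of Palasek \cite{Pal25}, for the Obukhov model, starts from data of critical regularity. For inviscid models, non-uniqueness by time reversal appears in \cite{BFM,CDP26}, and Mailybaev \cite{Mai} studied numerically the loss of uniqueness after blow-up.

\subsection{The two cascades}

Theorem~\ref{th:main} combines the following two results.

\begin{theorem}[Complete forward cascade]\label{th:forward}
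For every smooth $X^0\in\mathcal U$, the smooth solution exists on an interval $[0,T)$ with $T<\infty$, and
\[
\mathcal E\ge\tfrac{99}{100}\|X^0\|_{\ell^2}^2,\qquad \sup_k(4/3)^k|X_k(T)|<\infty.
\]
Moreover, $\|X(t)\|_{H^r}\ge c_r(T-t)^{-r/\alpha}$ for every $r>0$.
\end{theorem}

\begin{theorem}[Complete inverse cascade]\label{th:inverse}
Let $\nu>0$, $E>0$ and $\sup_k(4/3)^k|X_k^0|<\infty$. There is a global weak solution with datum $X^0$ which satisfies \eqref{EI} for almost every $t_0>0$, and
\begin{equation}\label{jump}
\lim_{t\to0+}\|X(t)\|_{\ell^2}^2=\|X^0\|_{\ell^2}^2+E,\qquad
\|X(t)\|_{\ell^2}^2+2\nu\int_0^t\|X\|_{H^1}^2\le\|X^0\|_{\ell^2}^2+E.
\end{equation}
Moreover, $\|X(t)\|_{H^r}\ge c_rt^{-r/\alpha}$ for every $r>0$ and all small $t>0$.
\end{theorem}

Blow-up for the viscous DN model was proved by Cheskidov \cite{Che} for $\alpha>3$. For non-negative data and suitable $\lambda$, that model is regular when $\alpha\le3$ \cite{BMR,Zha}. The inviscid Obukhov model is regular \cite{KZ}, while the inviscid mixed model with a small Obukhov part blows up \cite{JL}. In the three-dimensional range, viscous blow-up was obtained by Tao \cite{Tao} with four modes per shell, and by Palasek \cite{Pal26} with a force and super-exponential frequencies. The announcement in \cite{CDP26} concerns $\lambda=2$, $\eta=10^{-5}$ and $\alpha$ near $5/2$. We do not treat those parameters.

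We describe the mechanism heuristically. As in \cite{CDP26}, the Obukhov terms rotate the pair $(X_k,X_{k+1})$ and amplify $X_{k+2}$, while the DN term provides a small seed for $X_{k+2}$. The resulting delay resembles the one in \cite{Tao}. Let $\Lambda=\lambda^\alpha$. When the pair has turned through an angle $\phi$, the seed has been multiplied by $e^{\Lambda\phi}$. If $\eta\approx e^{-\Lambda\mu}$, the next transfer therefore begins at $\phi\approx\mu$, and a fraction $\cos\mu$ of the amplitude stays in shell $k$. This remainder changes sign near $\mu=\pi/2$.

We choose $\eta$ so that the remainder vanishes exactly, which gives a lossless inviscid wave. Such waves are fixed points of a renormalization map, a point of view going back to Dombre and Gilson \cite{DG}. Forward in time our map is a contraction. Backward in time, in a different norm, it expands by at most $1+o(1)$ per shell. Both properties are strong enough to absorb the viscosity, whose relative size at shell $k$ is of order $\lambda^{(2-\alpha)k}$.

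\subsection{A projection of the Navier--Stokes equations}

Given smooth, divergence-free, orthonormal fields $\psi_1,\psi_2,\dots$ on $\mathbb T^3$, let $\Pi$ be the orthogonal projection onto their closed span. The projected equations are
\begin{equation}\label{PNSE}
\partial_tu+\Pi(u\cdot\nabla u-\nu\Delta u)=0,\qquad u=\Pi u.
\end{equation}
That is, \eqref{NSE} is tested against each $\psi_k$. Leray--Hopf solutions are defined as usual.

\begin{theorem}\label{th:PDE}
The fields $\psi_k$ can be chosen so that $\Pi$ is bounded on $L^p$ and $W^{1,p}$ for $1\le p<\infty$, and the following hold for every $\nu>0$.
\begin{enumerate}
\item Some $C^\infty$ datum has a continuum of Leray--Hopf solutions of \eqref{PNSE}, among them solutions with strict energy inequality.
\item There is a solution $u\in L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ of \eqref{PNSE} such that $u(t)\rightharpoonup0$ and $\|u(t)\|_{L^2}\to1$ as $t\to0+$.
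\end{enumerate}
\end{theorem}

This is a barrier in the spirit of \cite{Tao}. No argument that survives such projections can prove uniqueness from smooth data, or the energy equality, for \eqref{NSE}.

\begin{remark}
We do not prove the conjecture of \cite{CDP26} for \eqref{NSE} itself. Nor do we claim that our solutions are smooth after the jump. The set of data in Theorem~\ref{th:main} is open, but the coefficient $\eta$ is tuned.
\end{remark}

\textbf{Organization of the paper.} Section~\ref{sec:wave} analyzes a single transfer and constructs the lossless wave. Section~\ref{sec:forward} proves Theorem~\ref{th:forward}. Section~\ref{sec:inverse} proves Theorems~\ref{th:inverse} and~\ref{th:main}, and Section~\ref{sec:PDE} proves Theorem~\ref{th:PDE}.

\section{A single transfer and the lossless wave}\label{sec:wave}

We assume that $\lambda\ge2$, that $\lambda^{\alpha-2}\ge2$, and that $\Lambda=\lambda^\alpha$ is large. Set
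\[
\eps=\Lambda^{-1},\qquad \delta=\eps^2,\qquad\kappa=\eps^{1/2},\qquad L=\log\Lambda,
\]
and write
\[
\eta=\eps e^{-\Lambda\mu},\qquad |\mu-\pi/2|\le\kappa/2.
\]
The value of $\mu$ is fixed in Proposition~\ref{prop:wave}. Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, are absolute. The symbol $o(1)$ refers to $\Lambda\to\infty$. An \emph{inviscid trajectory} is a solution of \eqref{DNO} with $\nu=0$ and with $k$ ranging over all of $\mathbb Z$.

\subsection{The angle as a time variable}

To describe \emph{stage $k$}, write
\[
X_k=\rho\cos\phi,\qquad X_{k+1}=\rho\sin\phi,\qquad c=\cos\phi,\qquad s=\sin\phi,
\]
and normalize the other shells by $\rho$:
\[
q_j=\frac{X_{k-1-j}}\rho\quad(j\ge0),\qquad z=\frac{X_{k+2}}\rho,\qquad w_j=\frac{X_{k+2+j}}\rho\quad(j\ge1).
\]
Let $\beta=\nu\lambda^{(2-\alpha)k}/\rho$. A direct computation gives
\[
\frac{d\rho}{dt}=\Lambda^k\rho^2g,\qquad\frac{d\phi}{dt}=\Lambda^k\rho\,s(1-h),
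\]
where
\begin{align*}
g&=\eps cq_0(c+\eta q_0)-\Lambda sz(z+\eta s)-\beta(c^2+\lambda^2s^2),\\
h&=\eps q_0(c+\eta q_0)+\frac cs\bigl(\Lambda z(z+\eta s)-\eta\bigr)+\beta(\lambda^2-1)c.
\end{align*}
We remove the expected sizes of the leading shells by setting
\[
z=\eta\eps e^{\Lambda\phi}Z=\delta e^{\Lambda(\phi-\mu)}Z,\qquad w_j=\eta\eps^{j+1}W_j.
\]
From now on a prime denotes $d/d\phi$. With $\theta=1/(s(1-h))$, $q_{-1}=c$ and $W_0=0$, the system becomes
\begin{align}
t'&=\theta/(\Lambda^k\rho),\qquad(\log\rho)'=\theta g,\label{eq:rho}\\
q_j'&=\theta\bigl(G_j-(g+\beta\lambda^{-2j-2})q_j\bigr),\label{eq:q}\\
Z'&=\frac{\Lambda^2e^{-\Lambda\phi}s+\Lambda hZ}{1-h}-\theta(g+\beta\lambda^4)Z-\theta\eta\eps e^{-\Lambda\phi}W_1(W_1+\Lambda^2z),\label{eq:Z}\\
W_j'&=\theta\Bigl(\mathbf 1_{j=1}(\Lambda^2zW_1+\Lambda^4z^2)+\eta\Lambda W_{j-1}(W_j+\eta\Lambda W_{j-1})\label{eq:W}\\
&\qquad\quad-\eta\eps W_{j+1}(W_{j+1}+\eta\Lambda W_j)-(g+\beta\lambda^{2j+4})W_j\Bigr),\notag
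\end{align}
where
\[
G_j=\eps^{j+2}q_{j+1}(q_j+\eta q_{j+1})-\eps^{j+1}q_{j-1}(q_{j-1}+\eta q_j).
\]
For a solution of \eqref{DNO} on $k\ge1$ we have $q_j\equiv0$ when $j\ge k-1$. This amounts to replacing $G_{k-1}$ by zero.

Let $\|q\|=\sup_j2^{-j}|q_j|$. We work in the convex region
\[
\mathcal R:\qquad\|q\|\le2\kappa,\qquad|Z|\le2,\qquad|W_j|\le2\kappa\eps^{j-1},
\]
for $\delta\le\phi\le\mu+\eps$. Integrals below are taken in $\phi$, over a subinterval on which the trajectories concerned lie in $\mathcal R$. The symbol $\Delta$ denotes a difference at equal values of $\phi$.

\begin{lemma}\label{lem:est}
\textup{(i)} An inviscid trajectory satisfies $|h|\lesssim\eps\kappa$ and
\begin{gather*}
\int\theta|g|\lesssim\eps,\qquad\int\theta|G_j|\lesssim\eps L(4\eps)^j,\qquad\int\|q'\|\lesssim\eps L,\\
\int|Z'-\Lambda^2e^{-\Lambda\phi}s|\lesssim\kappa,\qquad\int\sup_j\Lambda^{j-1}|W_j'|\lesssim\eps.
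\end{gather*}
For $\phi\ge1$, we have $\|q'\|+|\theta g|\lesssim\eps$ and $|Z'|+\|W'\|_{\ell^\infty}\lesssim1$.

\textup{(ii)} For two inviscid trajectories, let $\bar q,\bar Z,\bar W$ be the suprema of $\|\Delta q\|$, $|\Delta Z|$, $\|\Delta W\|_{\ell^\infty}$. Then
\begin{align*}
\int\bigl(|\Delta\theta|+|\Delta(\theta g)|+\|\Delta q'\|\bigr)&\lesssim\eps L\bar q+\delta^2\bar Z,\\
\int|\Delta Z'|&\lesssim\bar q+\kappa\bar Z+\eta^{1/2}\sup|\Delta W_1|,\\
\int\|\Delta W'\|_{\ell^\infty}&\lesssim\eps L(\bar q+\bar Z+\bar W).
\end{align*}

\textup{(iii)} Consider a solution on $k\ge1$ with $|\beta|\le\bar\beta$, where $\bar\beta$ is small depending on $\Lambda$. Then \textup{(i)} holds with additional errors $C_\Lambda\bar\beta$, provided the damping $-\theta\beta\lambda^{2j+4}W_j$ is omitted from $W_j'$. If this solution is compared with an inviscid trajectory, \textup{(ii)} holds with additional errors $C_\Lambda\bar\beta+C\eps L(4\eps)^{k-1}$.

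The estimates that do not involve $W'$ require no bound on $W$ other than $|W_1|\le2\kappa$.
\end{lemma}

\begin{proof}
On the interval in question $s\ge\phi/3$. Hence
\begin{equation}\label{integrals}
\int\frac1s\lesssim L,\qquad \frac{e^{\Lambda(\phi-\mu)}}{s^2}\lesssim1,\qquad\int\frac{e^{\Lambda(\phi-\mu)}}{s^2}\lesssim\eps,\qquad\int\Lambda^2e^{-\Lambda\phi}s\le1.
\end{equation}
Also $\Lambda^2e^{-\Lambda\phi}s\le\Lambda$ and $|z|\le2\delta e^{\Lambda(\phi-\mu)}$, and any fixed power of $\Lambda$ times $\eta$ is at most $\eta^{1/2}$. For $\beta=0$ the definitions give
\begin{equation}\label{gh}
\begin{gathered}
|g|+|h|\lesssim\eps\kappa,\qquad|\partial_{q_0}g|+|\partial_{q_0}h|\lesssim\eps,\\
|\partial_Zg|+|\partial_Zh|\lesssim\Lambda\delta^2e^{\Lambda(\phi-\mu)}/s,
\end{gathered}
\end{equation}
and
\begin{equation}\label{G}
|G_j|\lesssim\eps(4\eps)^j,\qquad|\Delta G_j|\lesssim\eps(4\eps)^j\|\Delta q\|.
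\end{equation}
In particular $\theta$ is comparable to $1/s$. The estimates for $\theta$, $\theta g$ and $q$ follow from \eqref{integrals}--\eqref{G}.

In \eqref{eq:Z}, the coefficient $\Lambda h/(1-h)-\theta g$ of $Z$ is $O(\kappa+\eps\kappa/s)$, and so has integral $O(\kappa)$. The last term and its partial derivatives are $O(\eta^{1/2})$. Differentiating $g$ and $h$ in $q_0$ produces $O(1+\eps/s)$, which has integral $O(1)$. Differentiating them in $Z$ produces a term with integral $O(\Lambda\delta^2)$. This proves the estimates for $Z$.

In \eqref{eq:W}, the terms containing $z$, and their derivatives in $Z$ and $W_1$, are $O(\theta e^{\Lambda(\phi-\mu)})$, because $\Lambda^2\delta=1$. They have integral $O(\eps)$. The quadratic terms in $W$ are $O(\eta^{1/2}\eps^{j})$, with Lipschitz constant $O(\eta^{1/2})$ in $\ell^\infty$. Together with the bounds for $\theta$ and $\theta g$, this proves the estimates for $W$.

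For (iii), note that $\lambda^2\le\Lambda$. Thus each term containing $\beta$ is $O(C_\Lambda\bar\beta)$ in the norms of (ii), including the damping of $W_j$. The same is true in the norms of (i), except for that damping. Replacing $G_{k-1}$ by zero does not affect (i), and by \eqref{G} it contributes $O(\eps L(4\eps)^{k-1})$ to (ii).
\end{proof}

\subsection{The return map}

Stage $k$ starts at $\phi=\delta$. It ends at an angle $\phi_1$ where $z=s\tan\delta$, so that the angle of stage $k+1$ is then equal to $\delta$. Mark the coordinates of stage $k+1$ at that moment with a plus sign, and set $\sigma=\sin\phi_1/\cos\delta$. Then
\begin{equation}\label{change}
\begin{gathered}
\rho^+=\sigma\rho,\qquad q_0^+=\cos\delta\cot\phi_1,\qquad q_{j+1}^+=q_j/\sigma,\\
Z^+=\eps e^{-\eps}W_1/\sigma,\qquad W_j^+=\eps W_{j+1}/\sigma,
\end{gathered}
\end{equation}
where the right-hand sides are evaluated at $\phi_1$. Let $\mathcal K$ be the set of states $S=(q,Z,W)$ such that
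\[
\|q\|\le\kappa,\qquad|Z|\le\kappa,\qquad|W_j|\le\kappa\eps^{j-1}.
\]
It is complete for the norm $\|S\|=\max(\|q\|,|Z|,\|W\|_{\ell^\infty})$.

\begin{proposition}\label{prop:map}
An inviscid trajectory starting from $S\in\mathcal K$ at $\phi=\delta$ stays in $\mathcal R$ up to $\phi=\mu+\eps$. There is exactly one $\phi_1\in[\mu-\eps,\mu+\eps]$ at which $z=s\tan\delta$, and $|\phi_1-\mu|\lesssim\eps\kappa$.

The map $\mathcal P:S\mapsto S^+$ sends $\mathcal K$ into itself and has Lipschitz constant at most $3/5$. The amplitude ratio $R=\rho^+/\rho(\delta)$ satisfies $|R-1|\lesssim\eps$ and $|\Delta R|\lesssim\|\Delta S\|$.
\end{proposition}

\begin{proof}
For $\beta=0$, equations \eqref{eq:q}--\eqref{eq:W} form a smooth ODE in the space with norm $\|q\|+|Z|+\sup_j\Lambda^{j-1}|W_j|$. As long as the solution is in $\mathcal R$, Lemma~\ref{lem:est}(i) gives
\begin{equation}\label{apriori}
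\|q\|\le\kappa+C\eps L,\qquad|Z|\le1+C\kappa,\qquad\Lambda^{j-1}|W_j|\le\kappa+C\eps.
\end{equation}
So it cannot leave $\mathcal R$. Since $\int_0^\infty\Lambda^2e^{-\Lambda\phi}\sin\phi\,d\phi=\Lambda^2/(\Lambda^2+1)$, we also have $Z=1+O(\kappa)$ for $\phi\ge1$.

The condition $z=s\tan\delta$ reads
\begin{equation}\label{end}
\Lambda(\phi-\mu)=\log\frac{s\tan\delta}{\delta Z}.
\end{equation}
For $|\phi-\mu|\le\eps$, the right-hand side is $O(\kappa)$ and its derivative is $O(1)$. This gives the claims about $\phi_1$, and also $|\Delta\phi_1|\lesssim\eps\bar Z$.

Next, $\sigma=1+O(\eps)$ and $|\cot\phi_1|\le\kappa/2+C\eps$. Hence \eqref{change} and \eqref{apriori} show that $S^+\in\mathcal K$. By \eqref{eq:rho}, $R=1+O(\eps)$.

Let $D=\|\Delta S\|$. Lemma~\ref{lem:est}(ii) implies
\[
\bar q\le(1+o(1))D,\qquad\bar W\le(1+o(1))D,\qquad\bar Z\lesssim D.
\]
Therefore $|\Delta\phi_1|+|\Delta\sigma|\lesssim\eps D$. We insert this in \eqref{change} and use the pointwise bounds for $q'$ and $W'$ to account for the different endpoints. The result is
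\[
|\Delta q_0^+|+|\Delta Z^+|+\|\Delta W^+\|_{\ell^\infty}\lesssim\eps D,\qquad 2^{-j-1}|\Delta q_{j+1}^+|\le(\tfrac12+o(1))D.
\]
The bound for $\Delta R$ follows in the same way from \eqref{eq:rho}.
\end{proof}

\subsection{The choice of $\eta$}

\begin{proposition}\label{prop:wave}
There is a value of $\mu$ for which the fixed point $S_*$ of $\mathcal P$ has amplitude ratio $R=1$. Along the corresponding trajectory, for $\delta\le\phi\le\mu+\eps$,
\begin{equation}\label{tails}
|q_{*j}|\lesssim\eps L(4\eps)^j,\qquad|w_{*j}|\le\eta\eps^{2j}.
\end{equation}
\end{proposition}

\begin{proof}
The maps $\mathcal P$ are uniform contractions and depend continuously on $\mu$. So the fixed point and its ratio $R$ are continuous in $\mu$.

By \eqref{eq:rho} and \eqref{eq:q}, $(\rho q_j)'=\rho\theta G_j$. At the fixed point, \eqref{change} and Lemma~\ref{lem:est}(i) therefore give, at $\phi=\delta$,
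\begin{equation}\label{recursion}
Rq_{j+1}=q_j+O\bigl(\eps L(4\eps)^j\bigr).
\end{equation}
Hence $\ell(\mu):=\lim_{j\to\infty}R^jq_j$ exists uniformly in $\mu$, and is continuous. Moreover,
\[
\ell(\mu)=q_0+O(\eps L)=\cot\mu+O(\eps L).
\]
Since $\eps L\ll\kappa$, the function $\ell$ has opposite signs at $\mu=\pi/2\pm\kappa/2$. Choose $\mu$ with $\ell(\mu)=0$.

Summing \eqref{recursion} from infinity gives the first bound in \eqref{tails} at $\phi=\delta$. The equation for $\rho q_j$ extends it to the whole interval. The second bound follows from the definition of $\mathcal R$.

By \eqref{tails}, the trajectory has finite energy, and the energy flux through shell $m$ tends to zero as $m\to\pm\infty$. So its energy is conserved. At the end of the stage, the state is $R$ times a shift of the initial state. Thus $R=1$.
\end{proof}

We fix this $\mu$, and with it $\eta$. We call the trajectory through $S_*$ \emph{the wave}, and mark its coordinates with a star. Its amplitude is normalized by $\rho_*(\delta)=1$. Let $U^k(\phi)\in\ell^2(\mathbb Z)$ be the wave placed in stage $k$, and let $\mathcal E_*=\|U^k(\phi)\|_{\ell^2}^2$. This number is independent of $k$ and $\phi$.

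\section{The forward cascade}\label{sec:forward}

For $r\ge\alpha$, smooth solutions obey
\[
\frac d{dt}\|X\|_{H^r}^2\le C_{r,\lambda}\Bigl(\sup_kN_k^\alpha|X_k|\Bigr)\|X\|_{H^r}^2.
\]
By the usual Galerkin argument, a smooth datum therefore has a unique local smooth solution. It continues for as long as $\sup_kN_k^\alpha|X_k|$ stays bounded.

\begin{proof}[Proof of Theorem~\ref{th:forward}]
Let $M$ be large depending on $\nu$ and $\Lambda$. Let $\mathcal U$ be a small $H^{2\alpha}$ neighborhood of
\[
M\bigl(\cos\tfrac32\delta,\ \sin\tfrac32\delta,\ 0,0,\dots\bigr).
\]
In the coordinates of stage $1$, each datum in $\mathcal U$ has $\phi\in(\delta,2\delta)$, $|\rho/M-1|\le\eps$ and $(q,Z,W)\in\mathcal K$.

\smallskip\noindent\emph{Passage through all stages.}
Suppose that the solution enters stage $k$ at time $t_k$, with state $S_k\in\mathcal K$ and amplitude $M_k\in[M/2,2M]$. While $\rho\ge M/4$ we have $0<\beta\le4\nu2^{-k}/M$. By the choice of $M$, the errors $C_\Lambda\bar\beta$ in Lemma~\ref{lem:est}(iii) are at most $\eps2^{-k}$. The damping omitted there can only decrease $|W_j|$.

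Hence the proof of \eqref{apriori} applies. The solution stays in $\mathcal R$, so it remains smooth. It enters stage $k+1$ with $S_{k+1}\in\mathcal K$ and $M_{k+1}/M_k=1+O(\eps)$. The slightly larger starting angle for $k=1$ changes $Z$ by $O(\Lambda^2\delta^2)$ and has no other effect.

For $k\ge2$, let $D_k=\|S_k-S_*\|$. Compare the solution with the wave as in Proposition~\ref{prop:map}, now using Lemma~\ref{lem:est}(iii). Since the wave has ratio $1$, we get
\[
D_{k+1}\le\tfrac35D_k+C\eps L2^{-k},\qquad\Bigl|\frac{M_{k+1}}{M_k}-1\Bigr|\lesssim D_k+\eps L2^{-k}.
\]
As $D_2\le2\kappa$, it follows that
\begin{equation}\label{Dk}
D_k\lesssim\kappa(2/3)^k,\qquad M_k=M(1+O(\kappa)).
\end{equation}
This closes the induction, and shows that $M_k$ converges to some $M_\infty=M(1+O(\kappa))$.

\smallskip\noindent\emph{Blow-up and loss of energy.}
By \eqref{eq:rho}, $t_{k+1}-t_k$ is comparable to $L\Lambda^{-k}/M$. So $t_k$ increases to some $T<\infty$. During stage $k$ we have $X_k^2+X_{k+1}^2\ge M^2/4$, and $T-t$ is comparable to $\Lambda^{-k}$ with constants depending on $\Lambda$ and $M$. This gives the lower bound for the $H^r$ norms.

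The energy bound controls each $dX_m/dt$, so $X(T)$ exists componentwise. The energy is non-increasing on $[0,T)$. For fixed $n$ and $k>n$,
\[
\|X(t_k)\|_{\ell^2}^2\ge\sum_{m\le n}X_m(t_k)^2+M_k^2.
\]
Letting $k\to\infty$ and then $n\to\infty$ gives $\mathcal E\ge M_\infty^2\ge\frac{99}{100}\|X^0\|_{\ell^2}^2$.

\smallskip\noindent\emph{The state at time $T$.}
Given $m$, let $j=\lceil m/100\rceil$ and $k=m+1+j$. By \eqref{tails} and \eqref{Dk},
\[
|X_m(t_k)|\le M_k\bigl(|q_{*j}|+2^jD_k\bigr)\lesssim M\bigl((4\eps)^j+2^j(2/3)^{m+j}\bigr).
\]
During stage $m+1+i$, we have $X_m=\rho q_i$. By Lemma~\ref{lem:est} and the sign of the viscous term, $|X_m|$ increases by at most $CM\eps L(4\eps)^i$ in that stage. Summing over $i\ge j$, we obtain
\[
|X_m(T)|\lesssim M\bigl((4\eps)^{m/100}+(4/3)^{m/100}(2/3)^m\bigr)\lesssim M(3/4)^m.\qedhere
\]
\end{proof}

\section{The inverse cascade}\label{sec:inverse}

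As in \cite{CDP26}, we place energy in the high shells of a Galerkin approximation and send those shells to infinity. The Lyapunov function used there relies on a sign that \eqref{DNO} does not preserve. We follow the reversed wave instead. The shells it leaves behind may undergo further cascades, so we control them only in $\ell^2$.

Let $\gamma=3/4$, let $|X_k^0|\le C_*\gamma^k$, and define $M>0$ by $M^2\mathcal E_*=E$. In this section, constants $C'$ may depend on $\Lambda,\nu,M$ and $C_*$, but not on $k$ or $K$.

For large $K$, let $X^K$ solve \eqref{DNO} truncated to the shells $1,\dots,2K$, with
\[
X_m^K(0)=X_m^0\mathbf 1_{m<K}-MU_m^K(\delta),\qquad1\le m\le2K.
\]
It is global and satisfies the energy equality. By \eqref{tails},
\begin{equation}\label{data}
X_m^K(0)\to X_m^0,\qquad\|X^K(0)\|_{\ell^2}^2\to\|X^0\|_{\ell^2}^2+E.
\end{equation}

\subsection{One stage in reverse}

The function $-X^K(-t)$ solves the truncated system with viscosity $-\nu$. We therefore use the coordinates of Section~\ref{sec:wave} for $-X^K$. They satisfy \eqref{eq:q}--\eqref{eq:W} with $\beta=-\nu\lambda^{(2-\alpha)k}/\rho$, apart from the truncation, and $\phi$ decreases as $t$ increases. In stage $k$ define
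\[
y_j=-X^0_{k-1-j}/\rho,\qquad e=q-q_*-y,\qquad\omega=\eta^{-1}\|w-\tilde w_*\|_{\ell^2}.
\]
Here $X_m^0=0$ for $m\le0$, and $\tilde w_*$ is $w_*$ with the shells above $2K$ set to zero. We measure the distance from the wave by
\[
d=\max\bigl(\|e\|_{\ell^2},\ \eps^{3/2}|Z-Z_*|,\ \eps\omega\bigr).
\]
Let $d_k$ and $M_k$ be the values of $d$ and $\rho$ at $\phi=\delta$ in stage $k$. Initially $M_K=M$ and $d_K\le C'\gamma^K$.

\begin{lemma}\label{lem:reverse}
There are $d_*>0$, $k_*$ and $C_0$, independent of $K$, with the following property. Suppose that $k_*\le k<K$, $d_{k+1}\le d_*$ and $M_{k+1}\in[M/2,2M]$. Then $X^K$ traverses stage $k$ down to $\phi=\delta$, and throughout this stage
\[
d\le\tfrac76d_{k+1}+C_0\gamma^k,\qquad\Bigl|\frac{\rho}{M_{k+1}\rho_*}-1\Bigr|\le C_0(d_{k+1}+\gamma^k).
\]
\end{lemma}

\begin{proof}
While $\rho\in[M/4,4M]$ we have
\begin{equation}\label{small}
|\beta|+\|y\|\le C'\gamma^k,\qquad\|q-q_*\|\le d+C'\gamma^k,\qquad|W_1-W_{*1}|\le\Lambda^3d.
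\end{equation}
If $d$ and $\gamma^k$ are small enough, then $\|q\|\le2\kappa$, $|Z|\le2$ and $|W_1|\le2\kappa$. So the parts of Lemma~\ref{lem:est} not involving $W'$ are available. We prove the estimates under these smallness assumptions. A continuity argument then removes them, for small $d_*$ and large $k_*$.

\smallskip\noindent\emph{The change of stage.}
The solution enters stage $k$ at the angle $\phi_1$ determined by $q_0^+=\cos\delta\cot\phi_1$. Let $\phi_{1*}$ and $\sigma_*$ be the corresponding values for the wave, and put $a=|\phi_1-\phi_{1*}|$. Then
\[
|\sigma-\sigma_*|\lesssim a\lesssim d_{k+1}+C'\gamma^k.
\]
In particular $|\phi_1-\mu|\le\eps$ and $\sigma=1+o(1)$. By \eqref{change} and the fixed point property,
\[
e_j(\phi_1)=\sigma e_{j+1}^++(\sigma-\sigma_*)q_{*,j+1}(\delta)+q_{*j}(\phi_{1*})-q_{*j}(\phi_1).
\]
By \eqref{tails} and \eqref{G}, $\|q_*\|_{\ell^2}\lesssim\eps L$, and $\|q_*'\|_{\ell^2}\lesssim\eps$ for $\phi\ge1$. Thus
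\[
\|e(\phi_1)\|_{\ell^2}\le\sigma\|e^+\|_{\ell^2}+C\eps La.
\]
Both $(\phi_1,Z(\phi_1))$ and $(\phi_{1*},Z_*(\phi_{1*}))$ satisfy \eqref{end}. Hence $|Z-Z_*|\lesssim\Lambda a$ at $\phi_1$. Finally, $w_1=\sigma\eta\eps e^{\eps}Z^+$ and $w_{j+1}=\sigma w_j^+$. Since $\|w_*\|_{\ell^2}+\|w_*'\|_{\ell^2}\lesssim\eta$ near $\phi_1$, this gives
\[
\omega(\phi_1)\le\sigma\omega^++C\eps|Z^+-Z_*(\delta)|+Ca.
\]
With the weights in the definition of $d$, these three bounds yield
\begin{equation}\label{entry}
d(\phi_1)\le(1+o(1))d_{k+1}+C'\gamma^k.
\end{equation}

\smallskip\noindent\emph{The lower shells and $Z$.}
Let $\bar d$ be the supremum of $d$ over the part of the stage under consideration. Since $y'=-\theta gy$,
\[
e_j'=\theta G_j(q)-\theta_*G_j(q_*)-\theta ge_j-(\theta g-\theta_*g_*)q_{*j}-\theta\beta\lambda^{-2j-2}q_j,
\]
with $G_{k-1}(q)$ replaced by zero. By \eqref{G}, \eqref{tails}, \eqref{small} and Lemma~\ref{lem:est},
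\begin{equation}\label{eZ}
\begin{aligned}
\int\|e'\|_{\ell^2}&\le C(\eps L+\delta^2\eps^{-3/2})\bar d+C'\gamma^k,\\
\eps^{3/2}\int|Z'-Z_*'|&\le C(\kappa+\eta^{1/2}\Lambda^3)\bar d+C'\gamma^k.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{The higher shells.}
Let $\mathbf e_1$ be the first coordinate vector, and let $\mathsf Dw=(\lambda^{2j+4}w_j)_j$. The equation for $w$ is
\[
w'=\theta\bigl(H(z,w)-gw+|\beta|\mathsf Dw\bigr),\qquad H(z,w)=\Lambda^2z(w_1+\eta z)\mathbf e_1+B(w,w).
\]
Here $B$ is the symmetric bilinear form of the truncated nonlinearity among the $w_j$. It satisfies $\langle B(v,v),v\rangle=0$. By \eqref{tails}, $\tilde w_*$ solves the inviscid version of this equation up to an error of size $C'\Lambda^{-K}$, and
\begin{gather*}
\|B(\tilde w_*,v)\|_{\ell^2}\lesssim\eta\Lambda^2\|v\|_{\ell^2},\\
\|\tilde w_*\|_{\ell^2}+\|H(z_*,\tilde w_*)\|_{\ell^2}\lesssim\eta\eps^2,\qquad\|\mathsf D\tilde w_*\|_{\ell^2}\le C'\eta.
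\end{gather*}
Take the inner product of the equation for $v=w-\tilde w_*$ with $v$. The cubic term vanishes, and $|\beta|\langle\mathsf Dv,v\rangle$ has the favorable sign as $\phi$ decreases. We obtain
\begin{align*}
-\omega'\le{}&C\theta\bigl(\Lambda^2|z|+|g|+\eta\Lambda^2\bigr)\omega+C\theta|z-z_*|\\
&+C\eps^2\bigl(|\theta-\theta_*|+|\theta g-\theta_*g_*|\bigr)+C'\gamma^k.
\end{align*}
The term $\theta|z-z_*|$ comes from $\Lambda^2(z-z_*)(w_{*1}+\eta z+\eta z_*)$, whose last factor is $O(\eta\eps^2)$. The coefficient of $\omega$ has integral $O(\eps)+C'\gamma^k$, and
\[
\int\theta|z-z_*|\lesssim\eps^3\sup|Z-Z_*|.
\]
Hence $\eps\omega$ increases during the stage by at most $o(1)\bar d+C'\gamma^k$.

Combining this with \eqref{entry} and \eqref{eZ} gives
\[
\bar d\le(1+o(1))d_{k+1}+o(1)\bar d+C'\gamma^k,
\]
which proves the first claim. For the second, note that $\rho(\phi_1)=M_{k+1}/\sigma$, while $\rho_*(\phi_{1*})=1/\sigma_*$ because $R=1$. Now integrate $(\log(\rho/\rho_*))'=\theta g-\theta_*g_*$ using Lemma~\ref{lem:est}.
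\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{th:inverse}]
Enlarge $C_0$ so that $d_K\le8C_0\gamma^K$. Since $\frac76\cdot8\gamma+1=8$, downward induction with Lemma~\ref{lem:reverse} gives
\[
d\le8C_0\gamma^k\ \text{ in stage }k,\qquad|M_k-M|\le C'\gamma^k,\qquad k_0\le k<K.
\]
Here $k_0$ is large and independent of $K$. Consequently, throughout stage $k$,
\begin{equation}\label{close}
\bigl\|X^K(t)-X^0+MU^k(\phi)\bigr\|_{\ell^2}\le C'\gamma^k.
\end{equation}
The duration of stage $k$ is comparable to $L\Lambda^{-k}/M$. So for $k\le K-2$, the times in stage $k$ satisfy $\Lambda^{-k}/C'\le t\le C'\Lambda^{-k}$.

The energy equality bounds $X^K$ in $L^\infty_t\ell^2\cap L^2_tH^1$, and bounds each $dX^K_m/dt$. A subsequence therefore converges componentwise, locally uniformly in time, to a weak solution $X$. By \eqref{data}, its datum is $X^0$.

The $L^2_tH^1$ bound makes the convergence strong in $L^2_{\rm loc}([0,\infty);\ell^2)$. Along a further subsequence it is strong in $\ell^2$ at almost every time. Fatou's lemma now gives \eqref{EI} for almost every $t_0>0$, and the inequality in \eqref{jump}.

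Fix a small $t>0$. Along a subsequence depending on $t$, the stage index $k$ of $X^K(t)$ is constant and the angle converges. By lower semicontinuity, $X(t)$ satisfies \eqref{close} for some $\phi$ and some $k$ with $\Lambda^{-k}$ comparable to $t$.

As $t\to0+$ we have $k\to\infty$. By \eqref{tails}, $U^k(\phi)\rightharpoonup0$ uniformly in $\phi$, while $M^2\|U^k(\phi)\|_{\ell^2}^2=E$. This proves the limit in \eqref{jump}. It also gives $X_k(t)^2+X_{k+1}(t)^2\ge M^2/4$ for small $t$, and hence the lower bound for the $H^r$ norms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $X$ be the solution of Theorem~\ref{th:forward}. Its state $X(T)$ satisfies the hypothesis of Theorem~\ref{th:inverse}. For $0<E\le\mathcal E$, continue $X$ past $T$ by the solution of that theorem. For $E=0$, continue it by a limit of the ordinary Galerkin approximations, which satisfies \eqref{jump} with $E=0$.

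Call the result $X^E$. Its components are continuous at $T$, so it is a weak solution on $[0,\infty)$. Inequality \eqref{EI} holds for almost every $t_0>T$. It also holds for $t_0\le t\le T$, by the energy equality on $[0,T)$ and Fatou's lemma. If $t_0<T<t$, then
\[
\|X^E(t)\|_{\ell^2}^2+2\nu\int_T^t\|X^E\|_{H^1}^2\le\|X(T)\|_{\ell^2}^2+\mathcal E=\|X(t_0)\|_{\ell^2}^2-2\nu\int_{t_0}^T\|X\|_{H^1}^2.
\]
Thus $X^E$ is a Leray--Hopf solution. Different values of $E$ give different limits of the energy as $t\to T+$.
\end{proof}

\section{The model as a Galerkin projection}\label{sec:PDE}

The relation between shell models and wavelet truncations of the fluid equations is discussed in \cite{KP,Wal,Tao}. Here we need a realization that is exact and has a prescribed coefficient $\eta$. Write $b(u,v,w)=\int(u\cdot\nabla v)\cdot w$.

\begin{proof}[Proof of Theorem~\ref{th:PDE}]
Take $\alpha=5/2$. Let $D\subset\mathbb R^3$ be a ball of radius $1/20$ whose center is at distance $1/4$ from the origin. The balls $D_k=\lambda^{-k}D$, $k\ge0$, are disjoint, and we regard them as subsets of $\mathbb T^3=\mathbb R^3/\mathbb Z^3$.

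\smallskip\noindent\emph{Two interacting fields.}
Choose divergence-free fields $F,G\in C_c^\infty(D)$ such that $G\ne0$, $G_3=0$, and $F=(-x_1,-x_2,2x_3)$ near the support of $G$. There $F$ is harmonic, and both $F$ and $F\cdot\nabla F$ are gradients. Therefore
\[
\langle F,G\rangle=\langle\nabla F,\nabla G\rangle=b(F,F,G)=0,\qquad b(G,G,F)=\|G\|_{L^2}^2.
\]
Take the supports small enough that a translate $(\tilde F,\tilde G)$ of the pair fits in $D$ and is disjoint from it. Set
\[
A=a(F+\tilde G),\qquad B=a(G-\eta\tilde F),
\]
with $a>0$ chosen so that $\|A\|_{L^2}^2+\|B\|_{L^2}^2=1$. With $b_0=a^3\|G\|_{L^2}^2>0$, we have
\begin{equation}\label{AB}
\langle A,B\rangle=\langle\nabla A,\nabla B\rangle=0,\qquad b(B,B,A)=b_0,\qquad b(A,A,B)=-\eta b_0.
\end{equation}

\smallskip\noindent\emph{The projection.}
Define $A_k(x)=\lambda^{3k/2}A(\lambda^kx)$, define $B_k$ in the same way, and set
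\[
\psi_k=A_k+B_{k-1},\qquad k\ge1.
\]
By \eqref{AB}, these fields are orthonormal and their gradients are orthogonal. Moreover $\|\nabla\psi_k\|_{L^2}^2=c_0N_k^2$, where $c_0=\|\nabla A\|_{L^2}^2+\lambda^{-2}\|\nabla B\|_{L^2}^2$.

The supports of the $\psi_k$ overlap at most twice, and $\|\psi_k\|_{L^p}\|\psi_k\|_{L^{p'}}$ is bounded in $k$. Hence $\Pi$ is bounded on $L^p$. Each $\psi_k$ has mean zero on $D_k$ and on $D_{k-1}$, so Poincar\'e's inequality on these balls gives the bound on $W^{1,p}$.

If $u=\sum_{k\ge1}Y_k\psi_k$ and $Y_0=0$, then $u=Y_kA_k+Y_{k+1}B_k$ on $D_k$. By \eqref{AB} and the antisymmetry of $b$ in its last two arguments,
\[
-b(u,u,\psi_k)=b_0\Bigl(N_{k-1}^{5/2}Y_{k-1}(Y_k+\eta Y_{k-1})-N_k^{5/2}Y_{k+1}(Y_{k+1}+\eta Y_k)\Bigr).
\]
Thus $u$ solves \eqref{PNSE} if and only if $X=b_0Y$ solves \eqref{DNO} with viscosity $c_0\nu$. Since $\|u\|_{L^2}=\|Y\|_{\ell^2}$ and $\|\nabla u\|_{L^2}^2=c_0\|Y\|_{H^1}^2$, the energy classes and the energy inequalities correspond.

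Part (1) follows from Theorem~\ref{th:main} with a datum supported on two shells. The energy inequality across $T$ is strict whenever $E<\mathcal E$. Part (2) follows from Theorem~\ref{th:inverse} with $X^0=0$ and $E=b_0^2$.
\end{proof}

\end{document}
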